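\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fI}{\mathfrak{I}}
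\newcommand{\oZ}{\overline{Z}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{Hecke ranks and congruences for the smallest parts function and the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell\geq 5$ be prime. We prove that the generating function of the smallest parts function $\spt(n)$, and the generating function of the partition numbers $p(n)$ with $\leg{1-24n}{\ell}=-1$, generate isomorphic Hecke modules modulo $\ell$. We show that the dimension of this module has exact order of magnitude $\ell$, and that the same is true when $\spt(n)$ is restricted to the progression $24n\equiv 1\pmod{\ell}$. As a corollary, the primes $Q$ which give the Ahlgren--Ono congruences $p\big((Q^3n+1)/24\big)\equiv 0\pmod{\ell}$ have density between $\ell^{-(\ell+25)/12}$ and $\ell^{-c\ell}$ for large $\ell$, with an absolute constant $c>0$. The same bounds hold for the corresponding congruences for $\spt(n)$.
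\end{abstract}
\maketitle

\section{Introduction}\label{section_intro}
The partition function $p(n)$ satisfies Ramanujan's congruences
\[
p(5n+4)\equiv 0\pmod 5,\quad p(7n+5)\equiv 0\pmod 7,\quad p(11n+6)\equiv 0\pmod{11},
\]
and Ahlgren and Boylan \cite{AB} proved that there are no others of this shape. Less simple congruences exist for every prime $\ell\geq 5$. Throughout, $Q$ denotes a prime not dividing $6\ell$, and arithmetic functions vanish at non-integers. Extending work of Ono \cite{On1}, Ahlgren and Ono \cite{AO} showed that a positive proportion of the primes $Q$ satisfy
\begin{equation}\label{equation_AO}
p\left(\frac{Q^3n+1}{24}\right)\equiv 0\pmod{\ell}\quad\text{whenever } Q\nmid n \text{ and }\leg{-Qn}{\ell}=-1.
\end{equation}
A second family has the form
\begin{equation}\label{equation_Atkin}
p\left(\frac{Q^2n+1}{24}\right)\equiv 0\pmod{\ell}\quad\text{whenever }\leg{-n}{Q}=\epsilon_Q\text{ and }\leg{-n}{\ell}=-1,
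\end{equation}
for a sign $\epsilon_Q$. Atkin \cite{At} found such congruences for $\ell=5,7,13$, and Ahlgren, Allen and Tang \cite{AAT} obtained them for many other $\ell$.

Andrews \cite{An} introduced the total number $\spt(n)$ of smallest parts in the partitions of $n$, and proved that
\begin{equation}\label{equation_Andrews}
\spt(n)\equiv 0\pmod{\ell}\quad\text{whenever } 24n\equiv 1\pmod{\ell}
\end{equation}
for $\ell=5,7,13$. For several other primes, Garvan \cite{Ga1} found congruences of the shape
\begin{equation}\label{equation_Garvan}
\spt\left(\frac{\ell Q^3n+1}{24}\right)\equiv 0\pmod{\ell}\quad\text{whenever } Q\nmid n.
\end{equation}
Ahlgren and Kim \cite{AK} showed that (\ref{equation_Andrews}) fails for almost all $\ell$. Wang \cite{W1} expressed the generating function of the values in (\ref{equation_Andrews}) through Hecke traces of weight $\ell+1$, and restated in those terms the conjecture that it vanishes modulo $\ell$ only for $\ell=5,7,13$. This conjecture has now been proved by Rolen \cite{Ro1,Ro2}, and Wang \cite{W2} has proved finiteness theorems for general forms of weights $1/2$ and $3/2$.

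These classification theorems say that certain $q$-series are not zero modulo $\ell$. The congruences (\ref{equation_AO}), (\ref{equation_Atkin}) and (\ref{equation_Garvan}) depend on finer information, since they arise when a Hecke operator acts as a scalar on the whole Hecke module generated by the series. The purpose of this paper is to find the order of magnitude of the dimension of these modules, and from it the frequency of the congruences.

We need some notation. We work with series $h=\sum_{n\equiv -1\,(24)}a_h(n)q^{n/24}$ with coefficients in $\F_\ell$, and in particular with the reductions of
\[
\cP:=\sum_{n\geq 0}p(n)q^{n-\frac1{24}},\qquad \cS:=\sum_{n\geq 1}\spt(n)q^{n-\frac1{24}}.
\]
Write $h=h^++h^0+h^-$, where the three parts consist of the terms with $\leg{-n}{\ell}=1,0,-1$. Thus (\ref{equation_Andrews}) says that $\cS^0=0$. Put $\chi:=\leg{12}{\cdot}$. We normalize the Hecke operators of index $Q^2$ in weights $3/2$ and $-1/2$ by
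\begin{align}
a_{T_Qh}(n)&=\chi(Q)a_h(Q^2n)+\leg{-n}{Q}a_h(n)+\chi(Q)Q\,a_h(n/Q^2),\label{equation_Hecke-32}\\
a_{T_Qh}(n)&=\chi(Q)Q^2a_h(Q^2n)+\leg{-n}{Q}a_h(n)+\chi(Q)Q^{-1}a_h(n/Q^2),\label{equation_Hecke-12}
\end{align}
respectively. The polynomial ring $\T:=\F_\ell[T_Q:Q\nmid 6\ell]$ acts on $\cS$ and its parts by (\ref{equation_Hecke-32}), and on $\cP$ and its parts by (\ref{equation_Hecke-12}). We call
\[
\rk h:=\dim_{\F_\ell}\T h
\]
the \emph{Hecke rank} of $h$. Rolen's theorem \cite{Ro1} states that $\rk\cS^0\geq 1$ for $\ell\neq 5,7,13$. Our main result is as follows.

\begin{theorem}\label{theorem_main}
Let $\ell\geq 5$ be prime.
\begin{enumerate}[\rm (1).]
\item The series $\cS$ and $\cP^-$ have the same annihilator in $\T$, and
\[
\rk\cS^0<\rk\cS=\rk\cP^-\leq \dim M_{\ell+1}(\SL_2(\Z))\leq\frac{\ell+13}{12}.
\]
\item There is an absolute constant $c>0$ such that, for all sufficiently large $\ell$,
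\[
\rk\cS^0\geq c\ell .
\]
\end{enumerate}
\end{theorem}

So all three ranks have exact order $\ell$. Part (1) says that the Hecke relations satisfied by $\spt(n)$ for all $n$ are exactly those satisfied by $p(n)$ on the class $\leg{1-24n}{\ell}=-1$.

\begin{example}
For $\ell=5,7,13$ we get $\rk\cS=\rk\cP^-=1$. This recovers, modulo $\ell$, the eigenform theorems of Garvan \cite{Ga2} and Atkin \cite{At}. No other prime has this property (Remark \ref{remark_rank-one}). For $\ell=11$ we have $\rk\cS^0=1$ and $\rk\cS=\rk\cP^-=2$, and both $\cS$ and $\cP^-$ are killed by $T_7-T_5-2$. For the coefficient of $q^{23/24}$ this reads
\[
\spt(47)\equiv\spt(24)-2,\qquad 49p(47)\equiv 25p(24)-2\pmod{11}.
\]
\end{example}

Theorem \ref{theorem_main} determines how frequent the classical congruences are, up to the constant in the exponent.

\begin{corollary}\label{coro_density}
Each of \textup{(\ref{equation_AO})}, \textup{(\ref{equation_Atkin})} and \textup{(\ref{equation_Garvan})} holds on a set of primes $Q$ which has a natural density.
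\begin{enumerate}[\rm (1).]
\item For every $\ell\geq 5$, the densities for \textup{(\ref{equation_AO})} and \textup{(\ref{equation_Garvan})} are at least $\ell^{-(\ell+25)/12}$.
\item There is an absolute constant $c>0$ such that all three densities are at most $\ell^{-c\ell}$ for sufficiently large $\ell$.
\item Outside a set of primes $Q$ of density zero, \textup{(\ref{equation_AO})} implies that
\[
\spt\left(\frac{Q^3n+1}{24}\right)\equiv 0\pmod{\ell}\quad\text{whenever }Q\nmid n.
\]
\end{enumerate}
\end{corollary}

The progressions in (3) have modulus prime to $\ell$, which by a theorem of Radu \cite{Ra} is impossible for $p(n)$. The next result shows that, for large $\ell$, the values in (\ref{equation_Andrews}) realize arbitrary patterns of length proportional to $\ell$.

\begin{corollary}\label{coro_patterns}
For every sufficiently large prime $\ell$ there are $r\gg\ell$ positive multiples $n_1,\ldots,n_r$ of $\ell$ such that each vector in $\F_\ell^{\,r}$ equals
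\[
\left(\spt\left(\frac{Q^2n_1+1}{24}\right),\ldots,\spt\left(\frac{Q^2n_r+1}{24}\right)\right)\bmod\ell
\]
for a positive proportion of the primes $Q$.
\end{corollary}

We do not compute the constant $c$, and our method gives no lower bound for $\rk\cP^0$.

Part (1) of Theorem \ref{theorem_main} rests on filtration arguments of the kind used by Kiming and Olsson \cite{KO} and in \cite{AK}. For part (2), we show that $\T\cS^0$ is dual to the span modulo $\ell$ of certain Heegner divisors on the supersingular points of $X_0(6)$. This step uses the trace formula of Ahlgren and Andersen \cite{AA2} and is close to Rolen's argument \cite{Ro1}, which shows by a logarithmic derivative that one such divisor is nonzero. See also Singh \cite{Si}. Over $\Q$ the span of all these divisors is governed by central $L$-values, through the formula of Gross \cite{Gr}, and the mollifier method \cite{IS,KM} shows that it has dimension $\gg\ell$.

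The main difficulty is to keep this dimension after reduction modulo $\ell$. Direct arguments for linear independence modulo a prime, such as Parent's \cite{Pa} for modular symbols, reach only a small power of the level. We use instead that our prime is as large as the level. Up to bounded codimension, the span is generated by integer vectors of length at most $\ell^{1/2+o(1)}$, so Hadamard's inequality shows that at most about half of the rank is lost. The index of irregularity of a prime is classically bounded in a similar way by the size of the relative class number.

In Section \ref{section_modl} we compare the annihilators of $\cP^-$, $\cS$ and $\cS^0$. Section \ref{section_Heegner} bounds $\rk\cS^0$ from below by a number of nonvanishing $L$-values. Section \ref{section_Galois} treats the Galois representations needed for the corollaries. Section \ref{section_proof} contains the count of $L$-values and completes the proofs.

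\section{Modular Forms modulo $\ell$ with Eta Multiplier}\label{section_modl}
Let $q=e^{2\pi iz}$ and let $\eta$ be the Dedekind eta function, so that $\cP=\eta^{-1}$. For $k\in\frac32+2\Z$, let $\cM_k$ be the space of reductions modulo $\ell$ of the series $H/\eta$, where $H$ is a weakly holomorphic form of weight $k+\frac12$ on $\SL_2(\Z)$ with $\ell$-integral rational coefficients. The filtration $w(h)$ of a nonzero $h\in\cM_k$ is the least $k'$ with $h\in\cM_{k'}$. The operator $\Theta:=24q\frac{d}{dq}$ multiplies $a_h(n)$ by $n$, so
\begin{equation}\label{equation_twist}
\Theta^{\ell-1}h=h^++h^-,\qquad(-\Theta)^{\frac{\ell-1}2}h=h^+-h^-.
\end{equation}

\begin{lemma}\label{lemma_filtration}
Let $h\in\cM_k$.
\begin{enumerate}[\rm (1).]
\item If $a_h(n)=0$ for all $n<-1$, then $\eta h$ is the reduction of a holomorphic form of weight $k+\frac12$. In particular, $h=0$ if also $k=\frac32$.
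\item We have $h\in\cM_{k+\ell-1}$ and $\Theta h\in\cM_{k+\ell+1}$. If $h\neq0$, then $w(h)\equiv k\pmod{\ell-1}$. If moreover $\ell\nmid 2w(h)$, then $\Theta h\neq 0$ and $w(\Theta h)=w(h)+\ell+1$.
\item If $j\geq 1$ and $\ell\mid 2(k+j-1)$, then $\Theta^jh\in\cM_{k+2j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The weakly holomorphic forms of a given weight have an integral basis whose members have distinct orders at infinity and leading coefficient $1$. This gives (1). For large $M$, multiplication by $\eta^{\ell^2+24\ell M}$ turns $h$ into a holomorphic form of integral weight on $\SL_2(\Z)$. It commutes with $\Theta$ modulo $\ell$ and changes $2w(h)$ by a multiple of $\ell$. Hence (2) follows from the theory of Serre and Swinnerton-Dyer \cite{SD}. For (3), a lift $\tilde h$ of $h$ satisfies
\[
\left(q\frac{d}{dq}\right)^j\tilde h=\sum_{i=0}^j\binom ji(k+i)(k+i+1)\cdots(k+j-1)\left(\frac{E_2}{12}\right)^{j-i}\vartheta^{[i]}\tilde h,
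\]
where the modified Serre derivative $\vartheta^{[i]}\tilde h$ is an $\ell$-integral form of weight $k+2i$ (see \cite[Section 5]{Za}). Every term with $i<j$ contains the factor $k+j-1$.
\end{proof}

If $k=\lambda+\frac12$ is congruent to $\frac32$ or $-\frac12$ modulo $\ell-1$, then the corresponding $T_Q$ is the reduction of $\chi(Q)Q^{1-\lambda}T(Q^2)$, where $T(Q^2)$ is the usual Hecke operator of weight $k$. Hence $\T$ preserves $\cM_k$. The action commutes with $h\mapsto h^{\pm},h^0$, and $\Theta$ carries the action (\ref{equation_Hecke-12}) to the action (\ref{equation_Hecke-32}).

Bringmann \cite{Br} proved that
\begin{equation}\label{equation_alpha}
\alpha:=-12\cS-\Theta\cP=q^{-\frac1{24}}(1-35q-130q^2-\cdots)
\end{equation}
is a mock modular form of weight $3/2$ whose shadow is a multiple of $\eta$. As Ono \cite{On2} observed, $T_Q-Q-1$ kills the shadow. Let $\fI\subset\T$ be the ideal generated by all $T_Q-Q-1$. Then $\T=\F_\ell\oplus\fI$, and
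\begin{equation}\label{equation_Eis}
\fI\alpha\subset\cM_{3/2}.
\end{equation}
The only polar term of $\cP$ or $\alpha$ is $q^{-1/24}$, which lies in the plus part. So the Hecke translates of $\cP^-$, $\alpha^-$, $\alpha^0$ and $\cS$ have no polar terms.

\begin{proposition}\label{prop_transfer}
For $t\in\T$ the following are equivalent, and they imply that $t\in\fI$:
\[
\textup{(a) }\ t\cP^-=0,\qquad\textup{(b) }\ t\cP\in\cM_{\frac12-\ell},\qquad\textup{(c) }\ t\cS=0.
\]
\end{proposition}
\begin{proof}
Put $h:=t\cP\in\cM_{-1/2}$, so that (b) fails exactly when $h\neq 0$ and $w(h)=-\frac12$. Write $t=e+t_0$ with $e\in\F_\ell$ and $t_0\in\fI$. By (\ref{equation_alpha}),
\begin{equation}\label{equation_basic}
12\,t\cS+e\alpha=-t_0\alpha-\Theta h.
\end{equation}

Assume (a). Then $\Theta^2h=\pm\Theta^{(\ell+3)/2}h$ by (\ref{equation_twist}), and this lies in $\cM_{\ell+5/2}$ by Lemma \ref{lemma_filtration}(3). If $w(h)=-\frac12$, then Lemma \ref{lemma_filtration}(2) gives $w(\Theta^2h)=2\ell+\frac32$, which is larger. Hence (b) holds.

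Assume (b). By Lemma \ref{lemma_filtration}(2) and (3), both $\Theta h$ and $\Theta^{(\ell+1)/2}h$ lie in $\cM_{3/2}$. So does $\Theta h^-$, by (\ref{equation_twist}). It has no polar terms, so it vanishes, and (a) follows. The right side of (\ref{equation_basic}) also lies in $\cM_{3/2}$, while the left side has polar part $eq^{-1/24}$. By Lemma \ref{lemma_filtration}(1) both sides vanish. Thus $e=0$ and (c) holds.

Assume (c). Then (\ref{equation_basic}) gives $e\alpha\in\cM_{\ell+1/2}$. If $e\neq0$, then $\cS\in\cM_{\ell+1/2}$, so $\eta\cS$ is the reduction of a cusp form of weight $\ell+1$. By Serre \cite{Se}, its coefficient of $q^Q$ then vanishes for infinitely many primes $Q$. On the other hand, the Euler-like recurrence for $\spt$ (\cite[Theorem 1]{AA1}, see also \cite{W1}) states that
\[
\eta\cS=-\sum_{r>s>0}\chi(r^2-s^2)\,s\,q^{rs/6}.
\]
For $Q\geq7$ the coefficient of $q^Q$ is $-(1-2-3+6)=-2$, a contradiction. Hence $e=0$, and $\Theta h=-t_0\alpha\in\cM_{3/2}$. By Lemma \ref{lemma_filtration}(2) this excludes $w(h)=-\frac12$, so (b) holds.
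\end{proof}

\begin{remark}\label{remark_rank-one}
Suppose that $\cS$ is an eigenform of $T_Q$. By Proposition \ref{prop_transfer} the eigenvalue is $Q+1$, and $\eta^{Q^2}(T_Q-Q-1)\cP$ is the nonzero reduction of a holomorphic form of weight $\frac{Q^2+1}2-\ell$. Taking $Q=5$, we see that $\rk\cS=1$ only for $\ell=5,7,13$.
\end{remark}

The next result extends \cite[Proposition 6]{AK} to all Hecke translates.

\begin{proposition}\label{prop_zero-minus}
The series $\cS^0$ and $\alpha^-$ have the same annihilator in $\T$.
\end{proposition}
\begin{proof}
Let $t\in\T$ and $h:=t(\alpha^0+2\alpha^-)$. Since $\alpha^0=-12\cS^0$, it suffices to show that $h\neq0$ implies both $h^0\neq 0$ and $h^-\neq0$.

Ahlgren and Kim \cite{AK} proved that $\eta(\alpha^0+2\alpha^-)$ is the reduction of a cusp form of weight $\ell+1$ (see also \cite[Section 5]{W1}). Hence $h\in\cM_{\ell+1/2}$. Suppose that $h\neq 0$. As $h$ has no polar terms, Lemma \ref{lemma_filtration}(1) gives $w(h)=\ell+\frac12$. By Lemma \ref{lemma_filtration}(2),
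\[
w(\Theta^jh)=\ell+\tfrac12+j(\ell+1)\qquad\text{for }0\leq j\leq\tfrac{\ell-1}2.
\]
So $h^-=-(-\Theta)^{(\ell-1)/2}h$ is nonzero and has larger filtration than $h$. Therefore $h^0=h-h^-$ is nonzero as well.
\end{proof}

We write
\[
R:=\T/\Ann(\cS)=\T/\Ann(\cP^-),\qquad R^0:=\T/\Ann(\cS^0)=\T/\Ann(\alpha^-).
\]
Then $R^0$ is a quotient of $R$, and their dimensions are $\rk\cS^0$ and $\rk\cS$. By (\ref{equation_basic}) and Lemma \ref{lemma_filtration}, every element of $\eta\cdot\fI\cS$ is the reduction of a cusp form of weight $\ell+1$. Since $\fI$ has codimension one,
\begin{equation}\label{equation_upper}
\dim R\leq 1+\dim S_{\ell+1}(\SL_2(\Z))=\dim M_{\ell+1}(\SL_2(\Z)).
\end{equation}

\section{Heegner Divisors and Supersingular Points}\label{section_Heegner}
The curve $X_0(6)$ is smooth over $\Z[1/6]$, has genus zero, and has no elliptic points. The group generated by the Atkin--Lehner involutions $W_2$ and $W_3$ permutes its four cusps simply transitively. Let $0<D\equiv-1\pmod{24}$ and $r\in(\Z/12\Z)^\times$. Let $Z(D,r)$ be the sum of the points $(-b+\sqrt{-D})/2a$ of $X_0(6)$, taken over the $\Gamma_0(6)$-classes of positive definite forms $[a,b,c]$, primitive or not, with
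\[
b^2-4ac=-D,\qquad 6\mid a,\qquad b\equiv r\pmod{12}.
\]
Put $Z_D:=\sum_r\chi(r)Z(D,r)$. We recall some facts from \cite[Section I.1]{GKZ}.

\begin{enumerate}[\rm (i).]
\item The involutions $W_2$ and $W_3$ send $Z(D,r)$ to $Z(D,7r)$ and $Z(D,5r)$. Hence $W_2Z_D=W_3Z_D=-Z_D$.
\item For $M\in\{1,2,3\}$, the image of $Z(D,r)$ on $X_0(M)$ depends only on $r$ modulo $2M$. Hence $Z_D$ has image zero on $X_0(2)$ and $X_0(3)$. The degree of $Z(D,r)$ is the Hurwitz class number $H(D)\ll_\epsilon D^{1/2+\epsilon}$.
\item We have $T_QZ_D=\chi(Q)Z_{Q^2D}+\leg{-D}{Q}Z_D+\chi(Q)QZ_{D/Q^2}$, where $T_Q$ is the Hecke correspondence and the last term is omitted if $Q^2\nmid D$.
\end{enumerate}

The modular function
\[
f(z):=\frac{E_4(z)-4E_4(2z)-9E_4(3z)+36E_4(6z)}{24\big(\eta(z)\eta(2z)\eta(3z)\eta(6z)\big)^2}=q^{-1}+12+\cdots
\]
satisfies $f|W_2=f|W_3=-f$. Its coefficients are integers, so it is regular away from the cusps over $\Z[1/6]$. We extend functions linearly to divisors. The trace formula of Ahlgren and Andersen \cite[Theorem 2 and its proof]{AA2} states that $a_\alpha(D)=-f(Z(D,1))$, that is,
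\begin{equation}\label{equation_trace}
a_\alpha(D)=-\tfrac14f(Z_D).
\end{equation}

Let $\Sigma$ be the set of supersingular points of $X_0(6)$ over $\overline{\F}_\ell$, and put
\[
\cD:=\left\{D>0:\ D\equiv-1\pmod{24},\ \leg{-D}{\ell}=-1\right\}.
\]
Fix a place of $\overline{\Q}$ above $\ell$. For $D\in\cD$, the divisor $Z_D$ reduces to an element $\oZ_D$ of degree zero in $\Z[\Sigma]$. Let $\cE\subset\F_\ell[\Sigma]$ be the $\F_\ell$-span of the images of these elements. By (iii) it is a $\T$-module. Comparing (iii) with (\ref{equation_Hecke-32}) and using (\ref{equation_trace}), we get
\begin{equation}\label{equation_pairing}
a_{t\alpha}(D)=-\tfrac14f(t\oZ_D)\qquad\text{in }\F_\ell,\text{ for } t\in\T,\ D\in\cD.
\end{equation}

\begin{proposition}\label{prop_duality}
The annihilator of $\cE$ is $\Ann(\cS^0)$, and $(t,v)\mapsto f(tv)$ is a perfect pairing $R^0\times\cE\to\F_\ell$. In particular, $\rk\cS^0=\dim\cE$. Moreover, $\Ann(\cS^0)\not\subset\fI$.
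\end{proposition}
\begin{proof}
Let $v\in\cE$, and lift it to an integer combination of the $\oZ_D$. This lift is the divisor of a function $\psi$ on $X_0(6)_{\overline{\F}_\ell}$ with $\psi(\infty)=1$. The differential
\[
\xi_v:=\frac{d\psi}{\psi}=\sum_{n\geq1}c_v(n)q^n\frac{dq}{q}
\]
has simple poles and residue divisor $v$. We claim that
\begin{equation}\label{equation_coeffs}
c_v(\ell n)=c_v(n)^\ell,\qquad c_v(2n)=c_v(3n)=c_v(n),\qquad c_v(m)=-\tfrac14f(T_mv)\ \text{ if }(m,6\ell)=1.
\end{equation}

Writing $\psi=\prod_{d\geq 1}(1-u_dq^d)$ gives $c_v(n)=-\sum_{d\mid n}du_d^{n/d}$, which proves the first identity. For $p=2,3$, we have $\xi_v|W_p=-\xi_v$ by (i). The trace of $\xi_v$ to $X_0(6/p)$ is $\xi_v+\xi_v|W_p|U_p$, and it vanishes by (ii). So $\xi_v|U_p=\xi_v$, which is the second identity. Finally, the function
\[
f_m(z):=f(T_mz)=\sum_{ad=m}\ \sum_{b\bmod d}f\left(\frac{az+b}{d}\right)=q^{-m}+O(1)
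\]
is regular away from the cusps, and $f_m\xi_v$ is invariant under $W_2$ and $W_3$. Hence $f_m\xi_v$ has residue $c_v(m)$ at each of the four cusps. Its other residues add up to $f(T_mv)$, so the residue theorem gives the third identity.

If $f(tv)=0$ for all $t\in\T$, then (\ref{equation_coeffs}) shows that $\xi_v=0$, so $v=0$. Applying this to the submodule $t\cE$, we see that $t\cE=0$ if and only if $f(t\cE)=0$. By (\ref{equation_pairing}), this is equivalent to $t\alpha^-=0$. Together with Proposition \ref{prop_zero-minus}, this proves all but the last assertion.

If $\Ann(\cS^0)\subset\fI$, then some nonzero $v\in\cE$ is killed by $\fI$. By (\ref{equation_coeffs}) we have $c_v(n)=c_v(1)\sigma_1(n')$, where $n'$ is the part of $n$ prime to $6\ell$ and $c_v(1)\in\F_\ell^\times$. Multiplying $\xi_v$ by the Hasse invariant removes its poles, so $\sum\sigma_1(n')q^n$ is a modular form modulo $\ell$ of weight $\ell+1$ on $\Gamma_0(6)$. Since $E_2\equiv E_{\ell+1}$, the same is true of
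\[
-\frac1{24}\sum_{d\mid6}\mu(d)\,d\,E_2(dz)\equiv-\frac1{12}+\sum_{n\geq1}\sigma_1(n')q^n\pmod{\ell}.
\]
Then the constant $1$ is a form of weight $\ell+1$. This forces $\ell-1\mid\ell+1$, which is false.
\end{proof}

We next show that small discriminants account for almost all of the span in characteristic zero.

\begin{lemma}\label{lemma_Sturm}
There is an absolute constant $C$ such that the $\oZ_D$ with $D\in\cD$ and $D\leq C\ell$ span a subspace of codimension at most $C$ in the $\Q$-span of all $\oZ_D$, $D\in\cD$.
\end{lemma}
\begin{proof}
A point $x\in\Sigma$ is a supersingular elliptic curve with a cyclic subgroup of order $6$. Its endomorphism ring $\mathcal{O}_x$ is an Eichler order of level $6$ in the definite quaternion algebra of discriminant $\ell$, with unit group $\{\pm1\}$. An element $\gamma\in\mathcal{O}_x$ acts on the subgroup by some $u(\gamma)\in\Z/6\Z$. On the lattice $\mathcal{O}_x/\Z$, consider the quadratic form $\delta(\gamma):=4\deg\gamma-(\tr\gamma)^2$ and the linear map $\beta(\gamma):=2u(\gamma)-\tr\gamma\in\Z/12\Z$. Put
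\[
\theta_x:=\frac12\sum_{\gamma\in\mathcal{O}_x/\Z}\chi(\beta(\gamma))q^{\delta(\gamma)}=\sum_{D>0}b_D(x)q^D.
\]
These ternary lattices have level $24\ell$ and lie in one genus. By \cite[Proposition 2.1]{Sh}, the $\theta_x$ are holomorphic modular forms of weight $3/2$ on $\Gamma_0(N_0\ell)$, with an absolute constant $N_0$ and a character independent of $x$. By the valence formula, a linear combination of the $\theta_x$ vanishes if its first $C\ell$ coefficients do. Hence the vectors $b_D\in\Q^\Sigma$ with $D\leq C\ell$ span the same space as all the $b_D$.

The characteristic polynomial of $\gamma$ gives $\beta(\gamma)^2\equiv-\delta(\gamma)\pmod{24}$. Also $\ell$ does not split in $\Q(\gamma)$. So $b_D=0$ unless $D\in\cD$ or $\ell\mid D$. There are at most $C$ multiples of $\ell$ up to $C\ell$, so it remains to check that $b_D=\oZ_D$ for $D\in\cD$.

The classes $\gamma$ with $\delta(\gamma)=D$ correspond to the embeddings into $\mathcal{O}_x$ of the order of discriminant $-D$, by $\sqrt{-D}\mapsto2\gamma-\tr\gamma$. For exactly one of $\pm\gamma$, the element $\sqrt{-D}$ acts on the tangent space by its reduction at our fixed place. By Deuring's theorem \cite[Proposition 2.7]{GZ}, each such embedding lifts uniquely to characteristic zero. These embeddings therefore correspond bijectively to the classes of forms $[a,b,c]$ of discriminant $-D$ with $6\mid a$ whose root $z$ reduces to $x$. On $(\mathbb{C}/(\Z z+\Z),\langle\frac16\rangle)$ the class $\gamma$ is represented by $az$, which has $u=0$ and trace $-b$. Thus $\beta(\gamma)=b$, as required.
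\end{proof}

Let $n_\ell$ be the number of newforms $g\in S_2(\Gamma_0(6\ell))$ with $g|W_2=g|W_3=-g$ and $L(g,1)\neq0$.

\begin{proposition}\label{prop_rank}
As $\ell\to\infty$, we have $\dim\cE\geq\left(\frac12-o(1)\right)n_\ell-O(1)$.
\end{proposition}
\begin{proof}
Let $g$ be one of these newforms. The Jacquet--Langlands correspondence gives a nonzero function $\phi_g$ on $\Sigma$ with the same eigenvalues as $g$ under $W_2$, $W_3$ and the $T_Q$. Let $D\in\cD$ be squarefree. Then $2$ and $3$ split in $\Q(\sqrt{-D})$ and $\ell$ is inert. The formula of Gross \cite{Gr}, in the generality of \cite[Theorem 1.2]{CST}, says that $|\phi_g(\overline{Z(D,1)})|^2$ is a nonzero multiple of
\[
L(g,1)\,L\big(g\otimes\textstyle\leg{-D}{\cdot},1\big).
\]
The twist has root number $\leg{-D}{-6\ell}=+1$. By the theorem of Friedberg and Hoffstein \cite[Theorem B]{FH} on twists with prescribed local behaviour, its central value is nonzero for some such $D$. For this $D$ we have $\phi_g(\oZ_D)=4\phi_g(\overline{Z(D,1)})\neq0$ by (i).

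So the $\phi_g$ restrict to nonzero functionals on the span of the $\oZ_D$, which is Hecke stable, and they have distinct systems of eigenvalues. This span therefore has dimension at least $n_\ell$. By Lemma \ref{lemma_Sturm}, the integer matrix with rows $\oZ_D$, for $D\in\cD$ and $D\leq C\ell$, has a nonsingular square submatrix $A$ of size $n\geq n_\ell-C$.

By (ii), each row of $A$ has length at most $4H(D)\leq\ell^{1/2+o(1)}$. If $A$ has rank $r$ modulo $\ell$, then $\ell^{n-r}$ divides $\det A\neq 0$. Hadamard's inequality gives
\[
\ell^{n-r}\leq|\det A|\leq\ell^{(1/2+o(1))n},
\]
and so $\dim\cE\geq r\geq(\frac12-o(1))n$.
\end{proof}

\section{Galois Representations}\label{section_Galois}
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $6\ell\infty$, and let $\kappa:G\to\F_\ell^\times$ be the cyclotomic character.

\begin{proposition}\label{prop_pseudo}
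There is a continuous two-dimensional pseudocharacter $\tau:G\to R$ with determinant $\kappa$ and $\tau(\Frob_Q)=T_Q$. The primes $Q$ with $T_Q=0$ in $R$ have density at least $(\ell\,|R|)^{-1}$.
\end{proposition}
\begin{proof}
By (\ref{equation_twist}) and Lemma \ref{lemma_filtration}, $\cP^-(24z)$ is the reduction of an integral cusp form in $S_{\lambda+1/2}(\Gamma_0(576),\chi)$, where $\lambda=\ell^2-2$. The $\Z_\ell$-algebra generated by the $T(Q^2)$ on this space is reduced, and it maps onto $R$ by $T(Q^2)\mapsto\chi(Q)Q^{\lambda-1}T_Q$. By the Shimura correspondence \cite{Sh} and Deligne's theorem, each of its eigensystems is the trace of a representation of $G$ with determinant $Q^{2\lambda-1}$ at $\Frob_Q$. By Chebotarev's theorem, these traces form a pseudocharacter with values in the algebra itself. We map it to $R$ and twist by $\chi\kappa^{1-\lambda}$ to obtain $\tau$.

Let $B$ be the quotient of $R[G]$ by the ideal $\{x:\tau(xy)=0\text{ for all }y\}$. The image $\overline G$ of $G$ in $B^\times$ is finite, and the Cayley--Hamilton identity
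\[
xy+yx-\tau(x)y-\tau(y)x+\tau(x)\tau(y)-\tau(xy)=0
\]
holds in $B$. Let $\iota$ be a complex conjugation. Then $\tau(\iota)=0$, so the idempotents $e_\pm:=(1\pm\iota)/2$ have trace $1$. Taking $y=e_\pm$ in the identity shows that $e_\pm Be_\pm=Re_\pm$. An element of $\overline G$ commuting with $\iota$ is therefore of the form $ue_++ve_-$, with $u,v\in R$ and determinant $uv\in\F_\ell^\times$. There are fewer than $\ell|R|$ such elements. So the conjugacy class of $\iota$ makes up a proportion at least $(\ell|R|)^{-1}$ of $\overline G$, and Chebotarev's theorem finishes the proof.
\end{proof}

For an $\F_\ell$-algebra $A$, put $\Gamma(A):=\{\gamma\in\GL_2(A):\det\gamma\in\F_\ell^\times\}$.

\begin{proposition}\label{prop_image}
Suppose that $R^0\neq0$. Then the image of $\tau$ in $R^0$ is the trace of a surjective homomorphism $\rho:G\to\Gamma(R^0)$ with determinant $\kappa$.
\end{proposition}
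\begin{proof}
By (\ref{equation_Andrews}) we have $\ell\geq11$. By Proposition \ref{prop_duality}, $R^0$ is a quotient of the Hecke algebra of the divisors of degree zero on $\Sigma$, which is the Hecke algebra of $S_2(\Gamma_0(6\ell))$. Hence the representation attached to each maximal ideal of $R^0$ is semistable in the sense of Ribet \cite{Ri}. If it were reducible, its semisimplification would be $1\oplus\kappa$. The last assertion of Proposition \ref{prop_duality} excludes this. By \cite{Ny}, the pseudocharacter is then the trace of a homomorphism $\rho:G\to\Gamma(R^0)$.

Let $H$ be the image of $\rho$ and let $J$ be the radical of $R^0$. Write $R^0=\F\oplus J$, where $\F=\prod\F_i$ is a product of finite fields. Ribet \cite[Sections 2 and 3]{Ri} proved that, for $\ell\geq5$, a product of irreducible semistable representations over the $\F_i$ whose traces generate $\F$ has image $\Gamma(\F)$. So $H$ maps onto $\Gamma(\F)$. We lift this by a standard argument (compare \cite{Bo}).

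Suppose first that $J^2=0$, so that $\Gamma(R^0)=\mathfrak{sl}_2(J)\rtimes\Gamma(\F)$. The $\F_\ell[\Gamma(\F)]$-modules $\mathfrak{sl}_2(\F_i)$ are simple and pairwise non-isomorphic, with endomorphism rings $\F_i$. Hence $H\cap\mathfrak{sl}_2(J)=\mathfrak{sl}_2(I)$ for an ideal $I\subset J$. Modulo $I$, the group $H$ is a complement to $\mathfrak{sl}_2(J/I)$. The normal subgroup $\SL_2(\F_i)$ has trivial $H^0$ and $H^1$ with values in $\mathfrak{sl}_2(\F_i)$ \cite[Lemma 2.48]{DDT}, so $H^1(\Gamma(\F),\mathfrak{sl}_2(J/I))=0$. Thus $H$ is conjugate to $\Gamma(\F)$ modulo $I$. Since its traces generate $R^0$, we get $I=J$.

In general, this shows that $H$ maps onto $\Gamma(R^0/J^2)$. Since $\mathfrak{sl}_2$ is a perfect Lie algebra, the brackets of $\mathfrak{sl}_2(J/J^2)$ with $\mathfrak{sl}_2(J^n/J^{n+1})$ span $\mathfrak{sl}_2(J^{n+1}/J^{n+2})$. Taking commutators, we see by induction that $H$ maps onto every $\Gamma(R^0/J^n)$.
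\end{proof}

The group $\SL_2(R^0)$ is perfect. Hence, if $R^0\neq 0$, then
\begin{equation}\label{equation_all-values}
T_Q\text{ takes each value in }R^0\text{ for a positive proportion of the }Q\text{ in any reduced residue class.}
\end{equation}

The last lemma of this section lets us pass from a congruence on a progression to a Hecke relation. Its use of square classes follows \cite{ABR}.

\begin{lemma}\label{lemma_support}
Let $h$ be a nonzero element of $\T\cP^-$ or of $\T\cS^0$. The primes $Q$ with one of the following properties form a set of density zero:
\begin{enumerate}[\rm (a).]
\item for some sign $\epsilon$, we have $a_h(n)=0$ whenever $\leg{-n}{Q}=\epsilon$;
\item we have $a_h(n)=0$ whenever $Q\mid n$ and $Q^2\nmid n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The series $h(24z)$ is the reduction of an integral cusp form on $\Gamma_0(576)$ with character $\chi$, of a weight $k$ congruent to $-\frac12$ or $\frac32$ modulo $\ell-1$. For $\cS^0$ this follows from $\alpha^0=(1-\Theta^{\ell-1})(\alpha^0+2\alpha^-)$. In our normalization, a theorem of Bruinier and Ono \cite[Theorem 3.1]{BO} says the following. If $Q\not\equiv1\pmod\ell$ and $h$ is supported on the $n$ with $\leg{-n}{Q}\in\{0,\epsilon\}$, then $T_Qh=\epsilon(Q+1)h$.

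We first show that the support of $h$ meets infinitely many square classes. Otherwise, let $n_1,\ldots,n_s$ be their squarefree representatives. They are congruent to $-1$ modulo $24$, so $\leg{-n_i}{Q}=\leg{Q}{n_i}$.

If $h\in\T\cP^-$, then the $n_i$ are prime to $6\ell$. As $\tau$ is unramified outside $6\ell$, there are primes $Q\equiv Q'\equiv2\pmod\ell$ with $T_Q=T_{Q'}$ in $R$, such that $Q\equiv1$ and $Q'\equiv-1$ modulo every $n_i$. Then $3h=T_Qh=T_{Q'}h=-3h$, a contradiction.

If $h\in\T\cS^0$, then $\ell\geq11$. By (\ref{equation_all-values}) there is a prime $Q\equiv4\pmod\ell$, congruent to $1$ modulo every other prime factor of $n_1\cdots n_s$, with $T_Q=0$ in $R^0$. Then $0=T_Qh=5h$, again a contradiction.

So for every $s$ there are $m_1,\ldots,m_s$ in the support of $h$ such that the $-m_i$ are independent modulo squares. As $Q$ varies, the vector $\big(\leg{-m_i}{Q}\big)_i$ is equidistributed in $\{\pm1\}^s$. It suffices to show that (a) or (b) confines this vector to a set whose size is bounded independently of $s$. For (a) this is clear.

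Assume (b), and put $u:=\sum a_h(Q^2n)q^n$. Then $u(Qz)=h(24z)|U_Q$, so $u^4$ is the reduction of a form of weight $4k$ on $\Gamma_0(576)\cap\Gamma^0(Q)$. This reduction is invariant under $z\mapsto z+1$. By the $q$-expansion principle it is invariant under the group generated by these transformations, which is $\Gamma_0(576)$. Hence $u^4$, and so $u$, lies in a finite set independent of $Q$. So does $T_Qh$, because $R$ is finite. By (\ref{equation_Hecke-32}) or (\ref{equation_Hecke-12}), the symbols $\leg{-m_i}{Q}$ with $Q\nmid m_i$ are determined by $u$, $T_Qh$ and $Q\bmod12\ell$. This gives the required bound.
\end{proof}

\section{Proof of the Results}\label{section_proof}
One analytic ingredient remains.

\begin{theorem}\label{theorem_nonvanishing}
For sufficiently large primes $\ell$ we have $n_\ell\gg\ell$.
\end{theorem}

Results of this type are well known without prescribed Atkin--Lehner signs \cite{IS,KM}. We give a complete proof for our family in Section \ref{subsection_nonvanishing}, after deducing the statements of the introduction.

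\subsection{Proof of Theorem \ref{theorem_main}}
The equality of annihilators is Proposition \ref{prop_transfer}, and the upper bound is (\ref{equation_upper}). The inclusion $\Ann(\cS)\subset\Ann(\cS^0)$ is strict, since the first ideal lies in $\fI$ by Proposition \ref{prop_transfer} and the second does not by Proposition \ref{prop_duality}. This proves (1). Part (2) follows from Propositions \ref{prop_duality} and \ref{prop_rank} and Theorem \ref{theorem_nonvanishing}. \qed

\subsection{Proof of Corollary \ref{coro_density}}
By (\ref{equation_Hecke-32}) and (\ref{equation_Hecke-12}), the congruences (\ref{equation_AO}) and (\ref{equation_Garvan}) say that $T_Q\cP^-$ and $T_Q\cS^0$, respectively, have property (b) of Lemma \ref{lemma_support}. The congruence (\ref{equation_Atkin}) says that $(T_Q-\epsilon_Q)\cP^-$ has property (a) with $\epsilon=\epsilon_Q$. The modules $\T\cP^-$ and $\T\cS^0$ are finite. So, outside a set of $Q$ of density zero, (\ref{equation_AO}), (\ref{equation_Atkin}) and (\ref{equation_Garvan}) are respectively equivalent to
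\[
T_Q=0\text{ in }R,\qquad T_Q=\epsilon_Q\text{ in }R,\qquad T_Q=0\text{ in }R^0.
\]
The densities therefore exist by Chebotarev's theorem. Part (1) follows from Proposition \ref{prop_pseudo} and $|R|\leq\ell^{(\ell+13)/12}$. Part (3) holds because $T_Q=0$ in $R$ means that $T_Q\cS=0$.

For (2), note that $T_Q=\epsilon_Q$ in $R$ implies $Q+1\equiv\epsilon_Q\pmod{\ell}$ by Proposition \ref{prop_transfer}. Then $\epsilon_Q=-1$ and $Q\equiv-2\pmod\ell$. So in all three cases the characteristic polynomial of $\rho(\Frob_Q)$ is $X^2+Q$ or $(X-1)(X+2)$, which is separable over $\F_\ell$.

The matrices over $R^0$ with a given separable characteristic polynomial $P\in\F_\ell[X]$ form one conjugacy class of $\GL_2(R^0)$. Its centralizer is the unit group of $R^0[X]/(P)$, which has order at least $|(R^0)^\times|^2$. Among the matrices with the same determinant, this class therefore has proportion at most
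\[
|(R^0)^\times|^{-1}\leq(\ell-1)^{-\rk\cS^0}.
\]
By Proposition \ref{prop_image} and Chebotarev's theorem, each of the three densities is bounded by this quantity. Now apply Theorem \ref{theorem_main}(2). \qed

\subsection{Proof of Corollary \ref{coro_patterns}}
Let $r=\rk\cS^0$. Choose $n_1,\ldots,n_r$ such that $t\mapsto(a_{t\cS^0}(n_i))_i$ is a bijection $R^0\to\F_\ell^{\,r}$. The $n_i$ are necessarily positive multiples of $\ell$. For $Q\equiv1\pmod{24n_1\cdots n_r}$ we have
\[
a_{T_Q\cS^0}(n_i)=\spt\left(\frac{Q^2n_i+1}{24}\right)+\spt\left(\frac{n_i+1}{24}\right).
\]
The result follows from (\ref{equation_all-values}) and Theorem \ref{theorem_main}(2). \qed

\subsection{Proof of Theorem \ref{theorem_nonvanishing}}\label{subsection_nonvanishing}
Put $N:=6\ell$, and consider the subspace of $S_2(\Gamma_0(N))$ on which $W_2=W_3=-1$. Since $S_2(\Gamma_0(6))=0$, it has an orthogonal basis consisting of the forms
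\[
g(z)=\sum_{d\mid N/M}\mu(d)\,d\,g_0(dz)=\sum_{n\geq1}\lambda_g(n)\sqrt n\,q^n,
\]
where $g_0$ is a newform of level $M$ with $\ell\mid M\mid N$, and $g_0|W_p=-g_0$ for the primes $p\mid(M,6)$. Each $g$ has real coefficients, and is an eigenform of the Fricke involution and of the $T_m$ with $(m,N)=1$. We have
\[
L(g,s)=L(g_0,s)\prod_{p\mid N/M}(1-p^{1-s}),
\]
so $L_g:=L(g,1)$ vanishes unless $g$ is new. Thus $n_\ell$ is the number of basis elements with $L_g\neq0$.

Put $\omega_g:=(\pi\langle g,g\rangle)^{-1}$. The Petersson formula for the group generated by $\Gamma_0(N)$, $W_2$ and $W_3$ reads
\[
\sum_g\omega_g\lambda_g(m)\lambda_g(n)=\delta_{m,n}-2\pi\sum_{d\mid6}\mu(d)\sum_{\substack{c>0,\ (N/d)\mid c\\(c,d)=1}}\frac{S(\overline dm,n;c)}{c\sqrt d}J_1\left(\frac{4\pi\sqrt{mn}}{c\sqrt d}\right).
\]
Every $c$ here is divisible by $\ell$. Weil's bound and $J_1(x)\ll x$ give
\begin{equation}\label{equation_Petersson}
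\sum_g\omega_g\lambda_g(m)\lambda_g(n)=\delta_{m,n}+O\big((m,n)^{1/2}(mn)^{1/2}\ell^{-3/2}\big).
\end{equation}

\begin{lemma}\label{lemma_moments}
Put $N_1:=N/4\pi^2$. For $m\leq\ell^{1/10}$ prime to $6$, we have
\begin{align*}
\sum_g\omega_gL_g\lambda_g(m)&=\frac1{\sqrt m}+O(\ell^{-1/3}),\\
\sum_g\omega_gL_g^2\lambda_g(m)&=\frac{\sigma_0(m)}{\sqrt m}\log\frac{N_1}m+O(\ell^{-1/3}).
\end{align*}
\end{lemma}
\begin{proof}
As in \cite{Du}, we split the integral $L_g=2\pi\int_0^\infty g(iy)\,dy$ at $y=1/Y$, with $Y=N\log N$. The Fricke involution gives
\[
L_g=\sum_{n\geq1}\frac{\lambda_g(n)}{\sqrt n}e^{-2\pi n/Y}+O(N^{-6}).
\]
Now (\ref{equation_Petersson}) gives the first formula, with error $O(mY\ell^{-3/2})$.

For either sign of the functional equation, we have
\[
L_g^2=2\sum_{n_1,n_2\geq1}\frac{\lambda_g(n_1)\lambda_g(n_2)}{\sqrt{n_1n_2}}V\left(\frac{n_1n_2}{N_1}\right),\qquad V(y):=\frac1{2\pi i}\int_{(1)}\Gamma(1+s)^2y^{-s}\frac{ds}s.
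\]
The function $V$ is bounded and decays rapidly. We insert $\lambda_g(m)\lambda_g(n_1)=\sum_{a\mid(m,n_1)}\lambda_g(mn_1/a^2)$ and apply (\ref{equation_Petersson}). The error terms contribute
\[
\ll m\,\sigma_0(m)\,\ell^{-3/2}\sum_{n_1,n_2}(n_1,n_2)^{1/2}\left|V\left(\frac{n_1n_2}{N_1}\right)\right|\ll_\epsilon m\,\ell^{-1/2+\epsilon}.
\]
The diagonal terms are those with $m=ab$, $n_1=aj$ and $n_2=bj$. They contribute
\[
\frac{2\sigma_0(m)}{\sqrt m}\cdot\frac1{2\pi i}\int_{(1)}\Gamma(1+s)^2\zeta(1+2s)\left(\frac{N_1}m\right)^s\frac{ds}s.
\]
Since $\Gamma(1+s)^2\zeta(1+2s)=\frac1{2s}+O(s)$, moving the contour to $\operatorname{Re}s=-\frac12$ gives the second formula.
\end{proof}

\begin{lemma}\label{lemma_harmonic}
There is an absolute constant $c_0>0$ such that $\sum_{L_g\neq0}\omega_g\geq c_0$ for large $\ell$.
\end{lemma}
\begin{proof}
We use formal symbols $\lambda(m)$, $(m,N)=1$, which multiply by the Hecke relations. Put $K:=\ell^{1/20}$ and
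\[
\psi_p:=\lambda(p)-\frac2{\sqrt p},\qquad\psi_k:=\prod_{p\mid k}\psi_p,\qquad\Psi:=\sum_{\substack{k\leq K\\(k,6)=1}}\frac{\mu(k)}{\sqrt k}\psi_k.
\]
Let $\Psi_g$ be the value of $\Psi$ at $\lambda=\lambda_g$. Both $\Psi$ and $\Psi^2$ are combinations of the $\lambda(m)$ with $m\leq K^2$, and the absolute values of the coefficients sum to $O(K^{1+\epsilon})$. So when we apply Lemma \ref{lemma_moments} to them, the errors total $o(1)$.

The functional $\lambda(m)\mapsto m^{-1/2}$ sends $\psi_k$ to $\mu(k)/\sqrt k$ for squarefree $k$. Hence
\[
\sum_g\omega_gL_g\Psi_g=\sum_{\substack{k\leq K\\(k,6)=1}}\frac{\mu(k)^2}k+o(1)\gg\log\ell.
\]

Let $\Lambda_s$ be the functional $\lambda(m)\mapsto\sigma_0(m)m^{-1/2-s}$, which is multiplicative over distinct primes. Then
\[
\sum_g\omega_gL_g^2\Psi_g^2=\frac d{ds}\big(N_1^s\Lambda_s(\Psi^2)\big)\Big|_{s=0}+o(1),
\]
and
\[
\Lambda_s(\psi_p)=\frac{2(p^{-s}-1)}{\sqrt p},\qquad\Lambda_s(\psi_p^2)=1+\frac{3p^{-2s}-8p^{-s}+4}p.
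\]
At $s=0$ the first of these vanishes and has derivative $-2\log p/\sqrt p$. The second equals $1-1/p$ and has derivative $2\log p/p$. So a product $\psi_k\psi_{k'}$ contributes only if $k=k'$, or if $k$ and $k'$ differ by one prime factor. We obtain
\[
\sum_g\omega_gL_g^2\Psi_g^2\ll\sum_{k\leq K}\frac{\log\ell}k+\sum_{k\leq K}\sum_{p\leq K}\frac{\log p}{kp}\ll(\log\ell)^2.
\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

It remains to remove the weights.

\begin{lemma}\label{lemma_weights}
For every $\epsilon>0$ there is $B$ such that $\sum_{\omega_g>B/\ell}\omega_g\leq\epsilon$ for all large $\ell$.
\end{lemma}
\begin{proof}
Let $X\geq\ell$. The strip $0\leq x<1$, $y>1/X$ meets each $\Gamma_0(N)$-orbit in $O(X/\ell)$ points \cite[Lemma 2.10]{Iw}. Integrating $|g|^2$ over it gives $\omega_g\sum_{n\leq X}\lambda_g(n)^2\ll X/\ell$. With $s:=1+1/\log\ell$, partial summation yields
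\begin{equation}\label{equation_RS-upper}
\sum_{n>\ell}\frac{\lambda_g(n)^2}{n^s}\ll\frac{\log\ell}{\ell\,\omega_g}.
\end{equation}

Let $I_0$ be the set of primes in $[5,\ell^{1/10}]$. For $1\leq i\leq10$, let $I_i$ be the set of primes in $(\ell^{(9+i)/100},\ell^{(10+i)/100}]$. A product of one prime from each of $I_1,\ldots,I_{10}$ exceeds $\ell$. So the left side of (\ref{equation_RS-upper}) is at least
\begin{equation}\label{equation_RS-lower}
\prod_{p\in I_0}\left(1+\frac{\lambda_g(p)^2}{p^s}\right)\cdot\prod_{i=1}^{10}\sum_{p\in I_i}\frac{\lambda_g(p)^2}{p^s}.
\end{equation}
We have $\lambda_g(p)^2=1+\lambda_g(p^2)\leq4$. Also $\sum_{p\in I_0}p^{-s}=\log\log\ell+O(1)$, and $\sum_{p\in I_i}p^{-s}\gg1$ for $i\geq1$. By (\ref{equation_Petersson}),
\[
\sum_g\omega_g\bigg(\sum_{p\in I_i}\frac{\lambda_g(p^2)}{p^s}\bigg)^2\leq\sum_{p\in I_i}\frac1{p^2}+O(\ell^{-1}),
\]
which is $O(1)$ for $i=0$ and $o(1)$ for $i\geq1$. By Chebyshev's inequality, the expression (\ref{equation_RS-lower}) is $\gg_\epsilon\log\ell$ outside a set of $g$ of total weight at most $\epsilon$. For the remaining $g$, (\ref{equation_RS-upper}) gives $\omega_g\ll_\epsilon1/\ell$.
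\end{proof}

Take $\epsilon=c_0/2$ in Lemma \ref{lemma_weights}. By Lemma \ref{lemma_harmonic}, the forms with $L_g\neq0$ and $\omega_g\leq B/\ell$ have total weight at least $c_0/2$. Hence $n_\ell\geq c_0\ell/(2B)$, which proves Theorem \ref{theorem_nonvanishing}. \qed

\end{document}
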